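# Exact kinetics of electron transfer in a Cole–Cole medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electron transfer in a slowly relaxing medium is commonly described by generalized Zusman equations. For a Cole–Cole medium with exponent $\alpha$, Goychuk found that they reproduce the simulated populations of a symmetric reaction but not the residence times, and he left a correct theory as an open problem. We solve the underlying trajectory model for any completely monotone relaxation of the medium, any energy bias and any tunnel coupling. The solution is the limit of a geometrically convergent sequence of explicit approximants with two-sided error bounds. The Zusman theory is the first of them. In the Laplace domain, the population relaxation lies between the Zusman result and a second closed formula. We obtain its exact tail, which the Zusman theory can overestimate by an exponentially large factor for biased reactions. In the adiabatic limit, the single-electron residence times follow a scale mixture of Mittag-Leffler laws. This mixture has the Tang–Marcus power law $t^{-2+\alpha/2}$, which the simulations seemed to exclude, with a larger amplitude. Finally, the far tails of the survival probabilities are stretched exponentials with a logarithmic correction, for which we find the two leading terms. All results are analytical.

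## I. Introduction

Electron transfer (ET) in a condensed medium requires a thermal fluctuation that brings two electronic levels into resonance. At weak tunnel coupling it proceeds at the nonadiabatic Marcus–Levich–Dogonadze (MLD) rate [2]. At stronger coupling the motion of the medium limits the reaction, and Zusman's equations describe the crossover for a Debye solvent [3]. Proteins and other viscoelastic media relax by power laws instead. The usual remedy is to insert their non-Markovian propagator into Zusman's equations [4,5]. In this way Tang and Marcus predicted a residence time density $\propto t^{-2+\alpha/2}$ for blinking quantum dots, where $\alpha$ is the subdiffusion exponent [6].

Goychuk [1], extending his study of Debye media [7], tested these generalized Zusman equations against the trajectory model that they are meant to represent. He derived from them a population tail $\propto t^{-\alpha}$, which agreed with simulations of a symmetric reaction. The residence times disagreed. The equations give power-law tails and an infinite mean escape time, whereas the simulated tails looked like stretched exponentials. He did not observe the Tang–Marcus law and concluded that it is an artifact. He traced these failures to the Wilemski–Fixman closure [8] and posed a correct analytical theory as a challenge.

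Much is known about this closure for irreversible reactions. It is the lowest order of a variational principle [9] and of an expansion in the sink strength [10], and complementary bounds exist [11]. Self-consistent approximations improve on it for polymers [12] and for barrier crossing with long memory [13]. There are also rigorous results on Gaussian processes. If a stationary process has correlations $\propto t^{-\alpha}$, the logarithm of its probability of keeping one sign is of order $-t^\alpha\ln t$ [14], with a constant recently identified as a capacity [15]. Fractional Brownian motion (fBm) of Hurst index $H$ has the persistence exponent $1-H$, both for its maximum [16] and for its local time [17]. To our knowledge, the two-curve model itself has not been solved.

This paper makes four advances. First, we solve the trajectory model with a controlled error, Eqs. (13)–(18). Second, we bracket the population relaxation by two closed formulas and correct the main asymptotic result of Ref. [1], Eqs. (21)–(25). Third, we derive the far tail that was seen there only numerically, Eq. (26). Fourth, we find the exact adiabatic blinking law and restore the Tang–Marcus exponent, Eqs. (29)–(31). The reduction to an operator on the reactive surface is familiar from diffusion-controlled reactions [18], and the Padé machinery is classical [19].

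## II. Model

We use the model of Ref. [1]. The diabatic curves $E_i(x)=\kappa(x-x_0\delta_{i2})^2/2-\epsilon_0\delta_{i2}$, $i=1,2$, cross at $x^*$, and the reorganization energy is $\lambda=\kappa x_0^2/2$. In the coordinate $X=(x-x^*)\sqrt{\kappa/k_BT}$, the minima $c_i$, their distance $b$ and the scaled activation energies $r_i$ are

$$c_{1,2}=\frac{\epsilon_0\mp\lambda}{\sqrt{2\lambda k_BT}},\qquad b=\sqrt{\frac{2\lambda}{k_BT}},\qquad r_i=\frac{c_i^2}{2}.\tag{1}$$

In the contact approximation the electron changes its state at the rate $v\,\delta(X)$. With $\varphi$ the standard normal density, the MLD rates $k_i$ and the equilibrium populations $p_i$ are given by

$$v=\frac{2\pi V_{\rm tun}^2}{\hbar\sqrt{2\lambda k_BT}},\quad k_i=v\varphi(c_i),\quad k=k_1+k_2,\quad p_{1,2}=\frac{k_{2,1}}{k}.\tag{2}$$

### A. Trajectory description

Between hops the coordinate obeys the fractional Langevin equation

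$$\eta_0\dot x+\eta_\alpha\frac{d^\alpha x}{dt^\alpha}+E_i'(x)=\xi(t),\qquad 0<\alpha<1,\tag{3}$$

with thermal noise $\xi$. Its relaxation function is completely monotone, $\theta(t)=\int e^{-\nu t}\rho(\nu)\,d\nu$, with

$$\rho(\nu)=\frac{\sin\pi\alpha}{\pi\nu}\,\frac{(\nu\tau_r)^\alpha}{|1-\nu\tau_0+(\nu\tau_r)^\alpha e^{i\pi\alpha}|^2}.\tag{4}$$

Here $\tau_0=\eta_0/\kappa$ and $\tau_r=(\eta_\alpha/\kappa)^{1/\alpha}$. Equations (13)–(22) below hold for any probability distribution $\rho$ of positive rates.

As in Ref. [1], the dynamics is realized by a Markovian embedding. We diagonalize its potential energy and its friction simultaneously. On curve $i$ this gives $N$ normal modes,

$$\dot z_j=-\nu_j(z_j-c_ie_j)+\sqrt{2\nu_j}\,\xi_j(t),\qquad X=\mathbf e\cdot\mathbf z,\tag{5}$$

with independent unit white noises $\xi_j$, $|\mathbf e|=1$ and $\theta(t)=\sum_je_j^2e^{-\nu_jt}$. A hop leaves $\mathbf z$ unchanged. The medium (4) is the limit of such embeddings as the distribution of rates tends to $\rho$. Appendix A shows that this limit exists and does not depend on the chosen sequence.

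The equilibrium density $\mu_i$ on curve $i$ is Gaussian, with mean $c_i\mathbf e$ and unit covariance. On the crossing plane $X=0$,

$$\mu_i(\mathbf z)\,\delta(X)\,d\mathbf z=\varphi(c_i)\,\sigma(d\mathbf z),\tag{6}$$

where $\sigma$ is the standard Gaussian distribution in that plane, the same for both curves. The hops therefore obey detailed balance. Angular brackets denote averages over $\sigma$, and a tilde denotes a Laplace transform.

We study three observables:

- the relaxation function $R(t)$, defined by the population $p_1+p_2R(t)$ of state 1 after a start from $\mu_1$;
- the probability $F_i^{\rm ens}(t)$ that no hop occurs before $t$ after a start from $\mu_i$;
- the fraction $F_i^{\rm sgl}(t)$ of the sojourns in state $i$ that last longer than $t$ along one infinitely long trajectory.

The first two are autocorrelation functions of self-adjoint semigroups. They are thus completely monotone.

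### B. Generalized Zusman equations

It is convenient to define a time function $\tau(s)$ by

$$\tilde R(s)=\frac{\tau(s)}{1+s\tau(s)}.\tag{7}$$

The generalized Zusman equations give [1,5]

$$\tau_Z=\frac1k+p_2\tilde f_1+p_1\tilde f_2,\qquad f_i(t)=\frac{e^{c_i^2\theta/(1+\theta)}}{\sqrt{1-\theta^2}}-1.\tag{8}$$

For single electrons they give $\tilde F_i^{\rm sgl}=1/[s(1+k_i\tilde f_i)+k_i]$.

## III. Analytical theory

### A. Exact solution

Let $P_i$ be the propagator of Eq. (5). For functions $\phi$ on the crossing plane define

$$(G_i\phi)(\mathbf z)=\int_0^\infty\! dt\,e^{-st}\!\int\! d\mathbf z'\,P_i(\mathbf z',t|\mathbf z)\,\delta(\mathbf e\cdot\mathbf z')\,\phi(\mathbf z').\tag{9}$$

By detailed balance and Eq. (6), $G_i$ is symmetric in $L^2(\sigma)$. Splitting the propagator at $t/2$ gives

$$\langle\phi\,G_i\phi\rangle=\varphi(c_i)\int_0^\infty dt\,e^{-st}\int\frac{n_i^2}{\mu_i}\,d\mathbf z\ \ge0.\tag{10}$$

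Here $n_i$ is the density reached at time $t/2$ on curve $i$, without hops, from the possibly signed initial distribution $\phi\sigma$.

Given $\mathbf z(0)$, the variable $X(t)$ is Gaussian with variance $\sum_je_j^2(1-e^{-2\nu_jt})=1-\theta(2t)$. The norm of a symmetric nonnegative kernel is at most its largest row integral. Hence

$$\|G_i\|\le\Lambda(s)=\int_0^\infty\frac{e^{-st}\,dt}{\sqrt{2\pi[1-\theta(2t)]}}.\tag{11}$$

This is finite for $s>0$, because $1-\theta$ is concave. The bound does not grow with the number of modes.

Let $U_i(\mathbf z)$ be the Laplace transform of the probability of being in state 1 after a start from $(\mathbf z,i)$. With $\mathcal L_i$ the generator of Eq. (5), the backward equations are

$$(s-\mathcal L_i)U_i=\delta_{i1}+(-1)^i\,v\,\delta(X)\,(U_1-U_2).\tag{12}$$

We invert $s-\mathcal L_i$, subtract the two equations and restrict to the plane. The difference $D=U_1-U_2$ then obeys $(1+vG)D=1/s$, with $G=G_1+G_2$. Averaging the first equation over $\mu_1$ gives $s\int U_1\mu_1\,d\mathbf z=1-k_1\langle D\rangle$, which determines $\tilde R$. The same steps with $U_2=0$ determine $\tilde F_1^{\rm ens}$, and state 2 is treated likewise.

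For every finite $N$ the process is ergodic. The points at which a long trajectory enters state $i$ are therefore distributed like the stationary flux, which is proportional to $\sigma$ by Eq. (6). So $F_i^{\rm sgl}$ is the survival probability after a start from $\sigma$. Altogether,

$$\tilde R=\frac1s-\frac{kQ}{s^2},\qquad \tilde F_i^{\rm ens}=\frac1s-\frac{k_iQ_i}{s^2},\qquad \tilde F_i^{\rm sgl}=\frac{Q_i}{s},\tag{13}$$

$$Q(s)=\langle(1+vG)^{-1}1\rangle=\int_0^{g_*}\frac{\omega_s(dg)}{1+vg}.\tag{14}$$

Here $\omega_s$ is the spectral measure of $G$ in the state $1$, and $g_*=2\Lambda$. The function $Q_i$ is defined in the same way from $G_i$, with $g_*=\Lambda$.

The probability measure $\omega_s$ does not depend on the tunnel coupling. It has bounded support, so it is fixed by its moments $m_n=\langle G^n1\rangle$. Iterating Eq. (9) gives them explicitly:

$$m_n=\sum_{i_1,\dots,i_n}\ \int\limits_{0<t_1<\dots<t_n}\!\!\!d^nt\ \frac{\exp\left(-st_n-\frac12\bar{\mathbf X}^T\mathsf S^{-1}\bar{\mathbf X}\right)}{\sqrt{(2\pi)^n\det\mathsf S}},\tag{15}$$

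$$\mathsf S_{lm}=\theta(|t_l-t_m|)-\theta(t_l)\theta(t_m),\qquad \bar X_l=\sum_{m\le l}c_{i_m}\left[\theta(t_l-t_m)-\theta(t_l-t_{m-1})\right].\tag{16}$$

We have set $t_0=0$. Equation (16) gives the covariance and the mean of $X(t_l)$ after a start from $\sigma$, when the motion is on curve $i_m$ during $(t_{m-1},t_m)$. For $Q_i$, only the term with all $i_m=i$ is kept.

To evaluate $Q$, we maximize $\int[2q-(1+vg)q^2]\,d\omega_s$ over polynomials $q(g)$ of degree less than $n$. The maximum is the Padé approximant

$$Q^{(n)}=\sum_{l,m=0}^{n-1}m_l\,(\mathsf M^{-1})_{lm}\,m_m,\qquad \mathsf M_{lm}=m_{l+m}+v\,m_{l+m+1},\tag{17}$$

with a pseudoinverse if $\mathsf M$ is singular.

The maximized integral equals $Q-\int P^2(1+vg)^{-1}d\omega_s$, where $P=1-(1+vg)q$. This $P$ can be any polynomial of degree at most $n$ with $P(-1/v)=1$. Choose it proportional to the Chebyshev polynomial $T_n(1-2g/g_*)$, as in the error analysis of conjugate gradients. Then $|P|\le1/\cosh n\chi$ on $[0,g_*]$, and

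$$Q^{(n)}\le Q\le Q^{(n)}\coth^2n\chi,\qquad \cosh\chi=1+\frac{2}{vg_*}.\tag{18}$$

The same holds for $Q_i$. Equations (13)–(18) solve the model to any prescribed accuracy for all $s>0$ and all couplings.

For $Q_i$, Eq. (15) gives $vm_1=k_i(\tilde f_i+1/s)$, and for $Q$ it gives the sum of these two terms. Hence $Q^{(1)}=1/(1+vm_1)$ reproduces the formulas of Sec. II B. The generalized Zusman theory is the first approximant. It always bounds $\tilde R$ and $\tilde F_i^{\rm ens}$ from above, and $\tilde F_i^{\rm sgl}$ from below.

### B. Evolution of electronic populations

Equations (7) and (13) give $\tau+1/s=1/(kQ)$. Moreover, $1/Q$ is the minimum of $\langle\phi(1+vG)\phi\rangle$ subject to $\langle\phi\rangle=1$. With Eq. (10) and $K_i(t)=\int n_i^2/\mu_i\,d\mathbf z-1$, we obtain

$$\tau(s)=\min_{\langle\phi\rangle=1}\left\{\frac{\langle\phi^2\rangle}{k}+p_2\tilde K_1(s)+p_1\tilde K_2(s)\right\}.\tag{19}$$

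The choice $\phi=1$ gives $\tau_Z$.

For a bound in the other direction, fix $t$ and put $\mathsf A={\rm diag}(e^{-\nu_jt/2})$. On curve $i$, shift $\mathbf z$ by $-c_i(1-\mathsf A)\mathbf e$. By Eq. (5), this turns $n_1$ and $n_2$ into one and the same function $n$, with $\int n=1$. It turns $\mu_i$ into a unit Gaussian $\mu_i'$ centered at $c_i\mathsf A\mathbf e$. The squared distance between the two centers is $b^2|\mathsf A\mathbf e|^2=b^2\theta(t)$. The Cauchy–Schwarz inequality gives

$$1\le\int n^2\left(\frac{p_2}{\mu_1'}+\frac{p_1}{\mu_2'}\right)d\mathbf z\ \int\frac{\mu_1'\mu_2'}{p_1\mu_1'+p_2\mu_2'}\,d\mathbf z .$$

The first factor is $1+p_2K_1+p_1K_2$. The second is $\mathcal M(b^2\theta)$, where

$$\mathcal M(\gamma)=\int\frac{\varphi(z)\,\varphi(z-\sqrt\gamma)}{p_1\varphi(z)+p_2\varphi(z-\sqrt\gamma)}\,dz.\tag{20}$$

The quantity $p_1p_2\mathcal M$ is known in information theory as the minimum mean-square error of a binary signal in Gaussian noise [20]. Since $\langle\phi^2\rangle\ge1$, we arrive at

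$$\tau_-(s)\le\tau(s)\le\tau_Z(s),\qquad \tau_-=\frac1k+\int_0^\infty e^{-st}\left[\frac1{\mathcal M(b^2\theta(t))}-1\right]dt.\tag{21}$$

This holds for all parameters. Through Eq. (7), it brackets $\tilde R$ by two closed formulas.

#### 1. The power-law tail

At small $s$ the lower bound is the accurate one. Put $a=p_1p_2b^2$. Appendix B shows that both $\tau$ and $\tau_-$ have the expansion

$$\int_0^\infty e^{-st}\left[a\theta+\frac a2(p_1-p_2)^2b^2\theta^2\right]dt+O\!\left(1+\int_0^\infty e^{-st}\theta^3\,dt\right).\tag{22}$$

For a Cole–Cole medium with $\alpha>1/3$, the difference $\tau-\tau_-$ thus stays bounded as $s\to0$, although $\tau$ diverges.

For every $0<\alpha<1$ we get $\tilde R\sim a\tau_r^\alpha s^{\alpha-1}$. Since $R$ is monotone, Karamata's Tauberian theorem [21] yields

$$R(t)\sim\frac{a}{\Gamma(1-\alpha)}\left(\frac{\tau_r}{t}\right)^{\alpha},\qquad a=\frac{\lambda}{2k_BT\cosh^2(\epsilon_0/2k_BT)}.\tag{23}$$

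Like the generalized Shiba relation of the spin-boson model [22], this expresses the tail through a static susceptibility and the correlation function of the bath. In place of $a$, Ref. [1] has

$$p_2c_1^2+p_1c_2^2=a+\bar c^{\,2},\qquad \bar c=p_2c_1+p_1c_2=\frac{\epsilon_0-\lambda\tanh(\epsilon_0/2k_BT)}{\sqrt{2\lambda k_BT}}.\tag{24}$$

The Zusman amplitude is therefore correct only if $\tanh(\epsilon_0/2k_BT)=\epsilon_0/\lambda$. Otherwise it is too large.

#### 2. High barriers

Let $\epsilon_0=0$, $\eta_0=0$ and $r=r_1=r_2\to\infty$. For $e^{-r}\le s\tau_r\le1$, a range that contains the adiabatic transfer rate, Appendix B gives

$$\frac{2\Gamma(1/\alpha)}{\alpha\sqrt\pi}-o(1)\ \le\ \frac{\tau(s)-1/k}{\tau_*\,r^{1/2-1/\alpha}e^{r}}\ \le\ \frac{2^{1/\alpha-1}}{\alpha}\,\Gamma\!\left(\frac1\alpha-\frac12\right)+o(1),\tag{25}$$

where $\tau_*=\Gamma(1+\alpha)^{1/\alpha}\tau_r$. The relaxation time thus follows an Arrhenius law with the prefactor $r^{1/2-1/\alpha}$.

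The ratio of the two constants equals $\pi/2$ at $\alpha=1/2$ and at $\alpha=1$. It is smaller in between, because its logarithm is convex in $1/\alpha$. For these media the symmetric Zusman result is accurate within a factor $\pi/2$ at high barriers.

### C. Survival probabilities of the equilibrium ensemble

The approximants (17) converge slowly at small $s$, so the far tail needs a separate argument. Appendix C gives matching upper and lower bounds. For the medium (4), with any $\eta_0\ge0$ and any fixed $v>0$, the result is

$$-\ln F_i^{\rm ens}(t)=\frac{\Gamma(1-\alpha/2)}{\Gamma(1+\alpha/2)}\left(\frac{t}{4\tau_r}\right)^{\alpha}\left\{\left[\sqrt{(1-\alpha)\ln\frac t{\tau_r}}-\sqrt{r_i}\right]^2+O\!\left(\ln\ln\frac t{\tau_r}\right)\right\}.\tag{26}$$

All moments of the escape time are finite. The leading term coincides with the hard-wall persistence law of Ref. [15]. Equation (26) shows that a sink of any strength gives the same term, and it adds the next one, which carries the activation energy. The tunnel coupling affects only the remainder.

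### D. Statistics of single-electron transitions

Equation (13) implies

$$F_i^{\rm sgl}(t)=-\frac1{k_i}\,\frac{dF_i^{\rm ens}}{dt}.\tag{27}$$

This is the Palm–Khinchin relation for a stationary sequence of events [23]. It shows that $F_i^{\rm sgl}$ is completely monotone. It also confirms that the mean residence time is exactly $1/k_i$, as found in Refs. [1,7].

For large $t$, Eq. (26) gives $F_i^{\rm ens}(2t)\le F_i^{\rm ens}(t)/2$. Since $F_i^{\rm sgl}$ decreases, Eq. (27) then yields

$$\frac{F_i^{\rm ens}(t)}{2t}\le k_iF_i^{\rm sgl}(t)\le\frac{F_i^{\rm ens}(t-\tau_r)}{\tau_r}.$$

Hence Eq. (26) also holds for $F_i^{\rm sgl}$.

#### 1. Short and intermediate times in the adiabatic limit

Assume that $1-\theta(t)\sim(t/\tau_*)^{2H}$ as $t\to0$. For $\eta_0=0$ we have $H=\alpha/2$, with $\tau_*$ as above. The Davidson–Cole medium of Ref. [6] is of the same type. For $\eta_0>0$ we have $H=1/2$ and $\tau_*=\tau_0$.

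Put $t_l=u_l/s$ in Eq. (15) for $Q_i$ and let $s\to\infty$. Then $\mathsf S\sim2(s\tau_*)^{-2H}\mathsf C$, where

$$\mathsf C_{lm}=\tfrac12\left(u_l^{2H}+u_m^{2H}-|u_l-u_m|^{2H}\right)$$

is the covariance of fBm. The mean is $O(s^{-2H})$ and drops out. By dominated convergence (Appendix A),

$$m_1\sim\frac{\Gamma(1-H)(s\tau_*)^H}{2\sqrt\pi\,s},\qquad\frac{\Lambda}{m_1}\to2^{1/2-H},$$

and all the ratios $m_n/m_1^n$ converge. The variable $g/m_1$ therefore converges in distribution to a random variable $Z$ with $0\le Z\le2^{1/2-H}$ and

$$\mathbb E Z^n=\frac1{\Gamma(1-H)^n}\int\limits_{0<u_1<\dots<u_n}\frac{e^{-u_n}\,d^nu}{\sqrt{\det\mathsf C}}.\tag{28}$$

In particular $\mathbb EZ=1$. For $H=1/2$ this forces $Z=1$. For $H<1/2$, neighboring increments of fBm are correlated, so $\det\mathsf C<u_1^{2H}(u_2-u_1)^{2H}$ for $n=2$. Thus $\mathbb EZ^2>1$, and $Z$ is not constant.

Define $\tau_{\rm sgl}$ by $vm_1(s)\sim(s\tau_{\rm sgl})^{H-1}$, that is,

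$$\tau_{\rm sgl}^{1-H}=\frac{2\sqrt\pi}{v\,\Gamma(1-H)\,\tau_*^H}.$$

This is the time scale used in Ref. [1]. In the adiabatic limit $v\tau_*\to\infty$, Eq. (14) gives $Q_i(s/\tau_{\rm sgl})\to\mathbb E(1+Zs^{H-1})^{-1}$. Inverting the Laplace transform, we find

$$F_i^{\rm sgl}(u\,\tau_{\rm sgl})\ \to\ \Phi(u)=\mathbb E\,E_{1-H}\!\left(-Zu^{1-H}\right),\tag{29}$$

where $E_\beta(z)=\sum_nz^n/\Gamma(1+\beta n)$ is the Mittag-Leffler function. The densities converge too, since all these functions are completely monotone.

The Zusman theory replaces $Z$ by its mean. It therefore has the correct initial decay. Because $E_{1-H}(-z)$ is convex, it lies below $\Phi$ at all later times.

Appendix D shows that $A_H=\mathbb E(1/Z)$ is finite. Hence $\tilde\Phi\sim A_Hs^{-H}$ as $s\to0$. Karamata's theorem and the monotone density theorem [21] then give, for $u\to\infty$,

$$\Phi(u)\sim\frac{A_H}{\Gamma(H)}\,u^{H-1},\qquad -\Phi'(u)\sim\frac{(1-H)A_H}{\Gamma(H)}\,u^{H-2}.\tag{30}$$

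For $H=\alpha/2$ this is the Tang–Marcus power law, multiplied by $A_H$. Jensen's inequality and Appendix D bound this factor for $H<1/2$:

$$1<A_H\le\frac{\sqrt{2\pi}\,H}{\sin\pi H}\,M_H,\tag{31}$$

where $M_H$ is the expected maximum of standard fBm on $[0,1]$.

Appendix D also identifies $\Phi$ with the Laplace transform of the local time of fBm. For $H<1/2$, this local time is thus distributed as a Mittag-Leffler variable times an independent bounded factor. Its persistence exponent was known [17], and its departure from the Mittag-Leffler law had been noted [24]. The factorization appears to be new.

## IV. Results and discussion

### A. Population dynamics

All simulations in Ref. [1] had $\epsilon_0=0$. The formula compared with them amounts to $\tau=1/k+2r\tau_r(s\tau_r)^{\alpha-1}$. At zero bias $a=2r$, so its divergent part is the exact leading term of Eq. (22), and the $\theta^2$ term vanishes. This accounts for the agreement found in the tail.

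That agreement does not extend to biased reactions. Take $\lambda=10k_BT$, as in Ref. [1]. For $\epsilon_0=5k_BT$, Eq. (23) gives $a\approx0.133$, whereas the Zusman amplitude (24) is about $1.32$. For $\epsilon_0=15k_BT$, the two values are $6.1\times10^{-6}$ and $1.25$. The exact amplitude falls exponentially with the bias, while the Zusman amplitude eventually grows quadratically.

Reference [1] also emphasized that the adiabatic relaxation time depends on the barrier through a power law. Equations (23) and (25) show that at high barriers this applies only to the time constant of the tail.

### B. Residence times

Equation (26) confirms the stretching exponent $\alpha$ inferred from the simulations and supplies its logarithmic correction. It is an asymptotic statement, and its remainder need not be small at the simulated times.

Equation (30) contradicts the conclusion of Ref. [1] that the intermediate law $t^{-2+\alpha/2}$ does not exist. The strictly sub-Ohmic simulation reported there had $\tau_{\rm sgl}\approx10^{-2}\tau_r$. This leaves at most two decades between the initial decay and the relaxation in the well, so that run does not probe the limit (29).

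Finally, Eq. (27) shows that the ensemble and single-electron statistics determine each other exactly. They differ because an ensemble samples sojourns in proportion to their length.

## V. Where and why the Zusman theory fails

The minimizer in Eq. (19) is proportional to the net reactive flux through the crossing plane. The Zusman theory fixes $\phi=1$. It thereby assumes that even the slowest modes are equilibrated with the coordinate held at $X=0$.

The trial function of Appendix B, which attains the exact asymptotics, centers the slow modes at $X=\bar c$ instead. Forcing them to $X=0$ adds the spurious term $\bar c^{\,2}\theta(t)$ in Eq. (24).

For a symmetric reaction the two wells pull the slow modes equally in opposite directions. Then $\bar c=0$, and the leading error vanishes. For escape without return, the weights $(p_2,p_1)$ in Eq. (19) become $(1,0)$. Then $\bar c=c_1$ and $a=0$, and the entire Zusman power-law tail is spurious. One mechanism thus explains both the success and the failure reported in Ref. [1].

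## VI. Summary and conclusions

We have obtained an analytical theory of the trajectory model of fractional ET without a closure approximation.

(i) Populations and residence times are given by Eqs. (13)–(18) for any completely monotone medium, with explicit error bounds.

(ii) The population relaxation obeys the closed bounds (21). Its tail is given by Eq. (23), which corrects the Zusman amplitude for biased reactions.

(iii) Both survival probabilities have the far tail (26).

(iv) The adiabatic blinking law is the Mittag-Leffler mixture (29). The Tang–Marcus exponent is exact, but its amplitude is larger than predicted.

Some questions remain. The number of approximants that Eq. (18) requires grows like $\sqrt{v\Lambda}$. The distribution of $Z$ is known through its moments rather than in closed form. Inertia, a crossing region of finite width and quantum nuclei lie outside the model.

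## Appendix A: The continuum limit

Conditioning on more variables can only lower a Gaussian variance. Conditioning each $X(t_l)$ on all of $\mathbf z(t_{l-1})$ therefore gives

$$\det\mathsf S\ge\prod_l\left[1-\theta(2t_l-2t_{l-1})\right].$$

By concavity, $1-\theta(2t)\ge\min(1,t/t')\,[1-\theta(2t')]$ for any $t'>0$. Together these inequalities provide an integrable majorant in Eq. (15). With $t'$ fixed it is uniform in $N$. With $t'=1/s$ it justifies the scaling limit of Sec. III D.

If the rate distributions converge weakly to $\rho$, the relaxation functions converge uniformly. Then $\Lambda$ and all $m_n$ converge. The measures $\omega_s$ have uniformly bounded supports, so they converge too, and so do the transforms (13). Bounded completely monotone functions converge for $t>0$, together with their derivatives, when their Laplace transforms do.

The estimates of this paper are derived at finite $N$. They involve only quantities that converge with the rate distribution, and so they pass to the limit.

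## Appendix B: Asymptotics of the time function

**Expansion of the lower bound.** With $z$ standard normal and $\Delta=e^{\sqrt\gamma z-\gamma/2}-1$, Eq. (20) reads $\mathcal M=\mathbb E[(1+\Delta)/(1+p_2\Delta)]$. The denominator is at least $p_1$, so we may expand through fifth order with a remainder $O(\Delta^6)$. Up to $O(\gamma^3)$, the first six moments of $\Delta$ are $0$, $\gamma+\gamma^2/2$, $3\gamma^2$, $3\gamma^2$, $0$ and $0$. Hence

$$\frac1{\mathcal M}-1=p_1p_2\gamma+\tfrac12p_1p_2(p_1-p_2)^2\gamma^2+O(\gamma^3).$$

This is Eq. (22) for $\tau_-$.

**A matching upper bound.** Call a mode slow if $\nu_j<\nu_c$. Let $\mathbf e_s$ be the slow part of $\mathbf e$, let $w=|\mathbf e_s|^2$, and let $\theta_s\le\theta$ be the slow part of $\theta$. Fix $\nu_c$ so that $w<1/2$ and $aw<1$.

Under $\sigma$, the slow modes have mean zero and covariance $1-\mathbf e_s\mathbf e_s^T$. Choose $\phi$, a function of $\mathbf e_s\cdot\mathbf z$, so that under $\phi\sigma$ they are Gaussian with mean $\bar c\,\mathbf e_s$ and covariance $1-a\,\mathbf e_s\mathbf e_s^T$. This $\phi$ is a ratio of two one-dimensional Gaussians with variances $1-aw$ and $1-w$. Since $1-aw<2(1-w)$, the average $\langle\phi^2\rangle$ is finite.

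Split $n_i/\mu_i-1$ into its projection on functions of the slow modes and an orthogonal rest. This splits $K_i$ into $K_i^s+K_i^f$. The rest contains only eigenfunctions of $-\mathcal L_i$ with eigenvalues $E\ge\nu_c$, for which $1/E\le2/(E+\nu_c)$. By Eqs. (10) and (11),

$$\int_0^\infty K_i^f\,dt\le\frac{2\Lambda(\nu_c)\langle\phi^2\rangle}{\varphi(c_i)}.$$

At time $t/2$ the slow modes differ from equilibrium only along $\mathsf A\mathbf e_s$. In that direction they have variance $1-a\theta_s$ and displacement $d_i\sqrt{\theta_s}$, where $d_i=\bar c-c_i$. A Gaussian integral gives

$$K_i^s=\frac{e^{d_i^2\theta_s/(1+a\theta_s)}}{\sqrt{1-a^2\theta_s^2}}-1=d_i^2\theta_s+\tfrac12(d_i^2-a)^2\theta_s^2+O(\theta_s^3).$$

Since $d_1=p_1b$ and $d_2=-p_2b$,

$$p_2K_1^s+p_1K_2^s\le a\theta+\tfrac a2(p_1-p_2)^2b^2\theta^2+O(\theta^3).$$

Equations (19) and (21) now give Eq. (22) for $\tau$.

**High barriers.** At zero bias,

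$$\mathcal M(b^2\theta)=e^{-r\theta}\int\frac{\varphi(z)\,dz}{\cosh(\sqrt{2r\theta}\,z)}\sim e^{-r\theta}\sqrt{\frac{\pi}{4r\theta}}\qquad(r\theta\to\infty).$$

Near $t=0$ put $y=1-\theta\sim(t/\tau_*)^\alpha$. The integrands of $\tau_-$ and $\tau_Z$ become $\sqrt{4r/\pi}\,e^{r-ry}$ and $e^{r-ry/2}/\sqrt{2y}$. Laplace's method then gives the two constants in Eq. (25).

Later times are negligible, as it suffices to check for the larger, Zusman integrand. Those with $\theta>\alpha/4$ form a bounded interval and contribute an exponentially smaller amount. Those with $\theta\le\alpha/4$ contribute $O(re^{\alpha r/2}\tilde\theta)$, which is $O(re^{(1-\alpha/2)r})$ for $s\tau_r\ge e^{-r}$.

## Appendix C: The far tail

Set $\tau_r=1$, $L=\ln t$ and $h=\sqrt{2(1-\alpha)L}$. The constants $c,C>0$ below do not depend on $t$. Write $X=c_i+Y$, where $Y$ is the stationary Gaussian process with covariance $\theta$. Then

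$$F_i^{\rm ens}(t)=\mathbb E\exp\left[-v\int_0^t\delta(X)\,du\right].$$

We use the equilibrium weight of the Riesz kernel [25], which also governs the hard-wall problem [15]. The classical identity

$$\int_0^t|u-u'|^{-\alpha}\,[u'(t-u')]^{(\alpha-1)/2}\,du'=\frac{\pi}{\cos(\pi\alpha/2)}$$

holds for all $0\le u\le t$. Accordingly, define

$$W(u)=\frac{\Gamma(1-\alpha)\cos(\pi\alpha/2)}{\pi\,[u(t-u)]^{(1-\alpha)/2}},\qquad \mathcal C=\int_0^tW\,du=\frac{\Gamma(1-\alpha/2)}{\Gamma(1+\alpha/2)}\left(\frac t4\right)^\alpha.$$

By Eq. (4), $|\theta(u)-u^{-\alpha}/\Gamma(1-\alpha)|\le Cu^{-\alpha-\varepsilon}$ for all $u>0$, with $\varepsilon=\min\{\alpha,(1-\alpha)/4\}$. Hence, uniformly on $[0,t]$,

$$\int_0^t\theta(|u-u'|)\,W(u')\,du'=1+O(t^{-\varepsilon}).\tag{C1}$$

Equation (26) is the statement $-\ln F_i^{\rm ens}=\frac12\mathcal C\,[(h-|c_i|)^2+O(\ln L)]$.

**Lower bound on the survival probability.** Tilt the law of $Y$ by $\exp[\pm(h-|c_i|)\int YW\,du]$, taking the sign of $c_i$ (either sign if $c_i=0$). By Eq. (C1), the mean of $X$ then has modulus $h[1+O(t^{-\varepsilon})]$ throughout $[0,t]$. The mean of $\int\delta(X)\,du$ is therefore at most $Ct^\alpha$. The relative entropy of the tilt is $\frac12(h-|c_i|)^2\mathcal C\,[1+O(t^{-\varepsilon})]$. Jensen's inequality gives

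$$-\ln F_i^{\rm ens}\le\tfrac12(h-|c_i|)^2\mathcal C+Ct^\alpha.$$

**Upper bound on the survival probability.** Split $Y=Y_s+Y_f$ into slow and fast modes, now with slow weight $w=1/L$. By Eq. (4), $\nu_c\ge cL^{-1/\alpha}$.

First freeze $c_i+Y_s=y$. Let $\mathcal E(f)$ be the Dirichlet form of the fast modes, and put $\mathcal D(f)=\mathbb E[\delta(Y_f+y)f^2]$. Apply the argument leading to Eq. (11) to the fast modes, at $s=\nu_c$. Their conditional variance after time $u$ is at least $c\min(1,u)$, so the corresponding operator has norm at most $C/\nu_c$. Equivalently,

$$\mathcal D(f)\le\frac C{\nu_c}\left[\mathcal E(f)+\nu_c\|f\|^2\right].$$

Write $f=\bar f+f_\perp$, where $\bar f$ is the mean. The spectral gap gives $\|f_\perp\|^2\le\mathcal E(f)/\nu_c$, and hence $\mathcal D(f_\perp)\le2C\mathcal E(f)/\nu_c$. Also $\mathcal D(1)\bar f^{\,2}\le2\mathcal D(f)+2\mathcal D(f_\perp)$, where $\mathcal D(1)$ is the Gaussian density of $Y_f$ at $-y$. Combining these inequalities,

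$$\mathcal E(f)+v\mathcal D(f)\ge\nu_0(y)\|f\|^2,\qquad \nu_0(y)=c\,\nu_c\,e^{-y^2/2(1-w)}.$$

For a given slow path, the norm of the fast distribution thus decays at least at the instantaneous rate $\nu_0$. To justify this, one first smooths the delta function, which only averages the last inequality over nearby $y$, and then removes the smoothing. It follows that

$$F_i^{\rm ens}(t)\le\mathbb E\exp\left[-\int_0^t\nu_0\big(c_i+Y_s(u)\big)\,du\right].\tag{C2}$$

Define $h_1$ by

$$h_1^2=2(1-w)\left[(1-\alpha)L-(4+1/\alpha)\ln L\right],$$

so that $h_1=h-O(\ln L/\sqrt L)$. Let $S$ be the set of times at which $|Y_s|\le h_1-|c_i|$. On this set $\nu_0\ge c\,t^{\alpha-1}L^4$. Paths with $|S|\ge t/L^2$ therefore contribute at most $\exp(-c\,t^\alpha L^2)$ to Eq. (C2), which is negligible.

For all other paths $\int_SW\,du\le C\,\mathcal C/L$, and so

$$\mathcal N\equiv\left(\int_0^tY_s^2W\,du\right)^{1/2}\ge(h_1-|c_i|)(1-C/L)\sqrt{\mathcal C}.$$

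The mean of $\mathcal N$ is at most $\sqrt{w\mathcal C}$. As a function of independent standard normal variables, $\mathcal N$ has a squared Lipschitz constant $l^2$ equal to the largest eigenvalue of the kernel $\theta_s(|u-u'|)W(u')$. By Eq. (C1) and $0\le\theta_s\le\theta$, we have $l^2\le1+O(t^{-\varepsilon})$.

The Gaussian concentration inequality [26] states that such a function exceeds its mean by $y$ with probability at most $e^{-y^2/2l^2}$. These paths thus have probability at most

$$\exp\left\{-\tfrac12\mathcal C\left[(h-|c_i|)^2-C\ln L\right]\right\}.$$

This completes the derivation of Eq. (26).

## Appendix D: The local time of fractional Brownian motion

Let $B$ be standard fBm. It has a jointly continuous local time $\ell_u(y)$ [27]. The moments of $\ell_u(0)$ are $n!\,(2\pi)^{-n/2}$ times the integral of $(\det\mathsf C)^{-1/2}$ over $0<u_1<\dots<u_n<u$. By homogeneity and Eq. (28),

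$$\frac{\mathbb E\,\ell_u(0)^n}{n!}=\frac{\ell_*^n\,u^{n(1-H)}\,\mathbb EZ^n}{\Gamma(1+n(1-H))},\qquad \ell_*=\frac{\Gamma(1-H)}{\sqrt{2\pi}}.$$

Since $Z$ is bounded, the moment series can be summed, and $\mathbb E\,e^{-\ell_u(0)/\ell_*}=\Phi(u)$.

For each level $y$,

$$\ell_*\left[1-e^{-\ell_u(y)/\ell_*}\right]=\int_0^ue^{-[\ell_u(y)-\ell_{u'}(y)]/\ell_*}\,d\ell_{u'}(y).$$

Integrate over $y$. By the occupation formula, the right side becomes an integral over $du'$ with $y=B(u')$. The increments of $B$ are stationary, so its mean is $\int_0^u\Phi(u-u')\,du'$. The left side is at most $\ell_*$ and vanishes outside the range of $B$, whose mean length is $2M_Hu^H$. Therefore

$$\int_0^u\Phi(u')\,du'\le2\ell_*M_Hu^H.$$

Taking Laplace transforms and using Eq. (29),

$$\mathbb E\,\frac1{s^{1-H}+Z}=s^H\tilde\Phi(s)\le2\ell_*\Gamma(1+H)M_H.$$

Monotone convergence as $s\to0$ proves that $A_H$ is finite. With $\Gamma(1-H)\Gamma(1+H)=\pi H/\sin\pi H$, it also gives the upper bound in Eq. (31).
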